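\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\Sp}{\mathsf{Sp}^{\Sigma}}
\newcommand{\SpCat}{\mathsf{Sp}^{\Sigma}\text{-}\mathrm{Cat}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Sing}{\operatorname{Sing}}

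\begin{document}

\title[Spectral categories via Moore paths]{The model structure on spectral categories\\ via Moore paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tabuada's theorem that spectral categories form a right proper model category with the stable quasi-equivalences as weak equivalences. The intervals of the earlier proofs, and the analysis of their pushouts, are replaced by one explicit mapping path construction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The smash product of symmetric spectra~\cite{HSS} makes it possible to do enriched category theory in stable homotopy theory. The resulting {\em spectral categories} play there the role that differential graded (=DG) categories play in homological algebra. For instance, they are the `rings' in the Morita theory of stable model categories~\cite{SS2}. One compares them by {\em stable quasi-equivalences} (\ref{defW}), the functors which are fully faithful and essentially surjective up to stable homotopy. The basic result on this notion is due to Tabuada~\cite[5.10]{Tab}.

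\begin{theorem*}[\ref{main}]
There is a right proper Quillen model structure on the category $\SpCat$ of small spectral categories, with the stable quasi-equivalences as weak equivalences and with cofibrations generated by the set $I$ of definition~\ref{defI}.
\end{theorem*}

The set $I$ is that of \cite[4.4]{Tab}, so these are the cofibrations of Tabuada's levelwise model structure.

The earlier proofs known to us all rest on {\em intervals}, enriched categories on two equivalent objects. Their hard step is to show that attaching an interval does not change the homotopy type of the morphism spectra. Tabuada uses for this Bergner's model structure on simplicial categories~\cite{Bergner}, the cofibrancy of endomorphism monoids in cofibrant simplicial categories, and a theorem of Fritsch--Latch on pushouts of full inclusions. He obtains a levelwise model structure, which he then localizes. Stanculescu~\cite[2.3]{Stan} avoids the localization by means of Smith's recognition theorem. His proof, the most direct one we know of, still needs Bergner's intervals, the cofibrancy lemma and an enriched Fritsch--Latch theorem. Berger--Moerdijk~\cite{BM} rely on their Interval Cofibrancy Theorem, and Muro~\cite{Muro} on a detailed study of pushouts. The last three works cover many other bases of enrichment.

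In this article we prove the theorem without intervals. We define the fibrations explicitly (\ref{defF}) and establish two facts:
\begin{itemize}
\item[-] fibrations are stable under pullback (\ref{pullback});
\item[-] every spectral functor is a stable quasi-equivalence followed by a fibration (\ref{factor}).
\end{itemize}
To factor $F:\ca\to\cb$, we write down a spectral category whose objects are the homotopy equivalences $Fa\to b$ and whose morphisms are the homotopy commutative squares. The homotopies are Moore paths, so composition is strictly associative. The model category axioms then follow in a few lines, with no recognition theorem, no localization and no homotopy theory of simplicial categories. We also obtain a description of all the fibrations, not only of those between fibrant objects.

Apart from standard properties of symmetric spectra, the one homotopical input is the Schwede--Shipley model structure for a {\em fixed} set of objects (\ref{fixed}). This is also an input of each of the four proofs above. It says nothing about equivalences between objects, and it serves here only to make maps of morphism spectra into fibrations.

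Several of the ideas are borrowed. Moore paths and the mapping path factorization~\cite{Brown} are classical. Path objects whose objects are equivalences were used by Tabuada for DG categories~\cite{TabDG} and by Lack for Gray-categories~\cite{Lack}. Our fibrations are the analogue of Bergner's, and are the DK-fibrations of \cite[2.1]{Stan}. Pulling a factorization back along a fibrant replacement is a device of Bousfield--Friedlander~\cite{BF}. The final lifting argument is a standard one; compare \cite[1.1(2)]{Stan}, where it is credited to Cisinski and Joyal. Our contribution is the spectral mapping path category, together with the observation that it makes the theory of intervals unnecessary.

\section{Preliminaries}
Let $\Sp$ be the category of symmetric spectra of pointed simplicial sets, with its projective stable model structure. We write $\bS$ for the sphere spectrum, $F_m$ for the free functor at level $m$, and $[-,-]$ for morphisms in the homotopy category. We use the following facts \cite[\S3.4, 5.3.8, 5.4.1, 5.5.2]{HSS}.
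\begin{itemize}
\item[P1)] The model structure is cofibrantly generated, right proper and monoidal, and it satisfies the monoid axiom. Its cofibrations are generated by the maps $F_m\partial\Delta[n]_+\to F_m\Delta[n]_+$, $m,n\geq 0$.
\item[P2)] Level equivalences are stable equivalences, and fibrations are Kan fibrations at each level. If $X$ is fibrant (i.e.\ an $\Omega$-spectrum), then $[\bS,X]=\pi_0(X_0)$.
\end{itemize}
We fix a set $J$ of generating trivial cofibrations of $\Sp$. Right properness has the following standard consequence \cite[\S13.3]{Hirschhorn}.
\begin{itemize}
\item[P3)] An objectwise stable equivalence between two diagrams $X\to Z\leftarrow Y$, in each of which $Y\to Z$ is a fibration, induces a stable equivalence on pullbacks.
\end{itemize}

A {\em spectral category} $\ca$ is a category enriched over $(\Sp,\wedge,\bS)$. We will need this in terms of simplices. Write $(u,s)\mapsto us$ for the structure maps $X_k\wedge S^p\to X_{k+p}$ of a symmetric spectrum. By the definition of the smash product, the composition of $\ca$ amounts to $\Sigma_k\times\Sigma_l$-equivariant maps
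$$\ca(x,y)_k\wedge\ca(y,z)_l\longrightarrow\ca(x,z)_{k+l},\qquad (u,v)\longmapsto u\cdot v,$$
which are associative, have vertices $1_x\in\ca(x,x)_0$ as units, and satisfy
\begin{equation}\label{bilinear}
u\cdot(vs)=(u\cdot v)s,\qquad (us)\cdot v=\chi\big((u\cdot v)s\big).
\end{equation}
Here $\chi\in\Sigma_{k+l+p}$ moves the last $p$ letters past the preceding $l$. Note that composition is written from left to right.

The category $\SpCat$ of small spectral categories and spectral functors is locally presentable \cite[4.5]{KL}. So it is complete and cocomplete, and the small object argument applies to any set of maps. Limits are computed on objects and on morphism spectra. The `set of objects' functor has a right adjoint and so preserves colimits.

\begin{definition}
A spectral functor $F:\ca\to\cb$ is a {\em local equivalence}, resp.\ a {\em local (trivial) fibration}, if all the maps $\ca(x,y)\to\cb(Fx,Fy)$ are stable equivalences, resp.\ (trivial) fibrations. A spectral category is {\em locally fibrant} if all its morphism spectra are fibrant.
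\end{definition}

Let $\underline{\bS}$ be the spectral category with one object $\ast$ and endomorphisms $\bS$. For $X\in\Sp$, let $U(X)$ have two objects $1,2$, each with endomorphisms $\bS$, with $U(X)(1,2)=X$ and with $U(X)(2,1)$ the zero spectrum. A spectral functor $\underline{\bS}\to\ca$ is an object of $\ca$. A spectral functor $U(X)\to\ca$ is a pair of objects $x,y$ with a map $X\to\ca(x,y)$.

\begin{definition}\label{defI}
Let $I$ be the set formed by $\emptyset\to\underline{\bS}$ and the spectral functors
$$U(F_m\partial\Delta[n]_+)\longrightarrow U(F_m\Delta[n]_+),\qquad m,n\geq0.$$
Let $I\text{-}\mathrm{inj}$ be the class of maps with the right lifting property (=R.L.P.) with respect to $I$. A {\em cofibration} is a map with the left lifting property (=L.L.P.) with respect to $I\text{-}\mathrm{inj}$.
\end{definition}

\begin{remark}\label{inj}
By the universal properties above, $I\text{-}\mathrm{inj}$ consists of the local trivial fibrations which are surjective on objects. Likewise, the R.L.P.\ with respect to $U(J)$ characterizes the local fibrations.
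\end{remark}

The next result holds for $\Sp$ because of P1).

\begin{theorem}[{Schwede--Shipley \cite[6.3(1)]{SS3}}]\label{fixed}
Let $\co$ be a set. The spectral categories with set of objects $\co$, and the spectral functors which are the identity on $\co$, form a model category. Its weak equivalences are the local equivalences and its fibrations are the local fibrations.
\end{theorem}

\begin{corollary}\label{local}
Every spectral functor $\ca\to\cb$ factors functorially as a local equivalence $\ca\to\ca'$ which is the identity on objects, followed by a local fibration.
\end{corollary}
\begin{proof}
Apply the small object argument to $U(J)$. The first factor does not change the set of objects and has the L.L.P.\ with respect to all local fibrations. It is therefore a trivial cofibration in the model category of theorem~\ref{fixed}.
\end{proof}

\begin{notation}
Factoring the map to the terminal object gives a natural local equivalence $\eta:\ca\to Q\ca$, which is the identity on objects, with $Q\ca$ locally fibrant.
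\end{notation}

\section{Moore paths}\label{moore}
This section fixes notation for a classical construction. Spaces are compactly generated, so that geometric realization preserves finite products.

A {\em Moore path} in a space $T$ consists of a length $\ell\geq0$ and a map $[0,\infty)\to T$ which is constant on $[\ell,\infty)$. Moore paths form a subspace of $[0,\infty)\times T^{[0,\infty)}$. Concatenation, written $*$ from left to right, adds lengths. It is strictly associative, and the paths of length zero are strict units.

For a simplicial set $K$, put $\widehat K=\Sing|K|$ and regard $K$ as a subcomplex of $\widehat K$. Let $\Pi K$ be the singular complex of the space of Moore paths in $|K|$. A $q$-simplex $\omega$ of $\Pi K$ is thus a continuous family $(\omega_z)_{z\in|\Delta[q]|}$ of Moore paths. The paths of length zero and the two end points give maps
$$\widehat K\stackrel{c}{\longrightarrow}\Pi K\xrightarrow{(e_0,e_1)}\widehat K\times\widehat K.$$
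We write $\omega:e_0\omega\rightsquigarrow e_1\omega$. The map $c$ is a weak equivalence, as one sees by truncating paths. The map $(e_0,e_1)$ is a Kan fibration: a homotopy of the end points is lifted at time $\tau$ by adding, at each end of the path, the track of that end point up to time $\tau$, with length $\tau$. As $\widehat K$ is a Kan complex, it follows that $e_0$ is a trivial fibration.

\begin{lemma}\label{hpb}
Let $\alpha:A\to K$ and $\beta:B\to K$ be maps of simplicial sets, with $B$ a Kan complex and $\beta$ a weak equivalence. Let
$$N=\{(u,v,\omega)\in A\times B\times\Pi K\mid \omega:\beta v\rightsquigarrow\alpha u\}.$$
Then the projection $N\to A$ is a trivial fibration.
\end{lemma}
\begin{proof}
Let $E=\{(v,\omega)\mid e_0\omega=\beta v\}$. The projection is a pullback of $e_1:E\to\widehat K$, which is the composite of two Kan fibrations $E\to B\times\widehat K\to\widehat K$. The map $E\to B$ is a pullback of $e_0$, so its section $v\mapsto(v,c(\beta v))$ is a weak equivalence. Composing this section with $e_1$ gives the weak equivalence $B\to K\to\widehat K$. Hence $e_1:E\to\widehat K$ is a trivial fibration.
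\end{proof}

\begin{remark}\label{whisker}
A map $\mu:K\times L\to K'$ induces a map $\Pi K\times L\to\Pi K'$, which keeps lengths and is given by
$$\mu(\omega,v)_z(t)=|\mu|\big(\omega_z(t),v(z)\big).$$
For fixed $v$, this operation commutes with end points, with $c$ and with concatenation. The same holds with the path in the second variable, and for maps $K\to K'$. We use this to multiply a path by a simplex, and to apply permutations and structure maps to paths. As the formula is pointwise, identities such as associativity, equivariance and \eqref{bilinear} remain true when one variable is replaced by a path.
\end{remark}

\section{Stable quasi-equivalences and fibrations}
This section introduces the weak equivalences and the fibrations, and proves their closure properties. Applying the lax monoidal functor $[\bS,-]$ to the morphism spectra of $\ca$ gives an ordinary category $[\ca]$. If $F$ is a local equivalence, then $[F]$ is fully faithful. If moreover $F$ is bijective on objects, then $[F]$ is an isomorphism.

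\begin{definition}\label{defW}
A spectral functor $F$ is a {\em stable quasi-equivalence} if:
\begin{itemize}
\item[S1)] it is a local equivalence and
\item[S2)] $[F]$ is an equivalence of categories.
\end{itemize}
The class of these functors is written $\cw$.
\end{definition}

\begin{definition}\label{defF}
A spectral functor $P:\cc\to\cd$ is a {\em fibration} if:
\begin{itemize}
\item[F1)] it is a local fibration and
\item[F2)] for each $x\in\cc$, every isomorphism $Px\to y$ of $[\cd]$ is the image of an isomorphism $x\to x'$ of $[\cc]$.
\end{itemize}
\end{definition}

Let $\ca$ be locally fibrant. An {\em arrow} $f:x\to y$ is a vertex of $\ca(x,y)_0$. By P2), the morphisms of $[\ca]$ are the connected components $[f]$ of arrows. We call $f$ a {\em homotopy equivalence} if $[f]$ is invertible.

\begin{lemma}\label{heq}
Let $f:x\to y$ be an arrow of a locally fibrant $\ca$, and consider the maps
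$$-\cdot f:\ca(z,x)\to\ca(z,y),\qquad f\cdot-:\ca(y,z)\to\ca(x,z).$$
If $f$ is a homotopy equivalence, both are level equivalences for all $z$. Conversely, if the first is a stable equivalence for all $z$, then $f$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
An edge between two arrows gives, at each level, a homotopy between the maps they induce. So an arrow representing $[f]^{-1}$ induces homotopy inverses. For the converse, apply $[\bS,-]$ and the Yoneda lemma in $[\ca]$.
\end{proof}

\begin{lemma}\label{closure}
The class $\cw$ and the class of fibrations are stable under composition and retracts, and $\cw$ satisfies the two out of three axiom.
\end{lemma}
\begin{proof}
All of this is immediate from the corresponding facts for symmetric spectra and for ordinary categories, except for one point. Given $F:\ca\to\cb$ and $G:\cb\to\cc$ with $F,GF\in\cw$, we must show that $G$ satisfies S1). Applying $Q$, we may assume that the three categories are locally fibrant. Given $b,b'\in\cb$, choose homotopy equivalences $f:Fa\to b$ and $g:b'\to Fa'$. In the commutative square
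$$
\xymatrix@C=5pc{
\cb(b,b')\ar[r]^-{f\cdot-\cdot g}\ar[d]&\cb(Fa,Fa')\ar[d]\\
\cc(Gb,Gb')\ar[r]_-{Gf\cdot-\cdot Gg}&\cc(GFa,GFa')
}
$$
the rows are stable equivalences by lemma~\ref{heq}. The right column is one because $F$ and $GF$ satisfy S1). Hence so is the left column.
\end{proof}

\begin{lemma}\label{trivfib}
The fibrations which belong to $\cw$ are exactly the maps in $I\text{-}\mathrm{inj}$.
\end{lemma}
\begin{proof}
We use remark~\ref{inj}. Conditions S1) and F1) together say that $P$ is a local trivial fibration. Conditions S2) and F2) imply that $P$ is surjective on objects. Conversely, if $[P]$ is fully faithful and surjective on objects, then S2) and F2) hold.
\end{proof}

\begin{proposition}\label{pullback}
Consider a pullback square in $\SpCat$, with $P$ a fibration:
$$
\xymatrix{
\ce\ar[r]^{G'}\ar[d]_{P'}&\cc\ar[d]^P\\
\cb\ar[r]_G&\cd\,.
}
$$
\begin{itemize}
\item[(1)] The spectral functor $P'$ is a fibration.
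\item[(2)] If $G$ belongs to $\cw$, so does $G'$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Condition F1) is clear. For F2), suppose first that $\cb$, $\cc$ and $\cd$ are locally fibrant, so that $\ce$ is too. Let $(b,x)$ be an object of $\ce$ and $u:b\to b'$ a homotopy equivalence. By F2) for $P$, there is a homotopy equivalence $v:x\to x'$ with $Px'=Gb'$ and $[Pv]=[Gu]$. Since $\cc(x,x')_0\to\cd(Px,Px')_0$ is a Kan fibration, we can move $v$ in its component so that $Pv=Gu$. Then $w=(u,v)$ is an arrow $(b,x)\to(b',x')$ of $\ce$ over $u$. The maps $-\cdot w$ are induced on pullbacks by the stable equivalences $-\cdot u$, $-\cdot Gu$ and $-\cdot v$. By P3) they are stable equivalences, and by lemma~\ref{heq} the class $[w]$ is invertible.

In general, factor $\eta P:\cc\to Q\cd$ as $\cc\to\cc'\to Q\cd$ by corollary~\ref{local}. Since $[\cc]\to[\cc']$ and $[\cd]\to[Q\cd]$ are isomorphisms, $\cc'\to Q\cd$ is a fibration. By the first case, so is the projection $\ce'=Q\cb\times_{Q\cd}\cc'\to Q\cb$. The comparison functor $\ce\to\ce'$ is bijective on objects, and is a local equivalence by P3). Thus $[P']$ is isomorphic to $[\ce']\to[Q\cb]$, and F2) follows.

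(2) Condition S1) holds because $\Sp$ is right proper. Given $x\in\cc$, choose an isomorphism $Px\to Gb$ in $[\cd]$ and lift it to an isomorphism $x\to x'$ in $[\cc]$. Then $(b,x')$ is an object of $\ce$ over $x'$. So $[G']$ is essentially surjective.
\end{proof}

\section{The model structure}
This section constructs the mapping path category and deduces the theorem.

\subsection*{Functor $\cm$}
Let $F:\ca\to\cb$ be a spectral functor, with $\cb$ locally fibrant.

\begin{definition}\label{defM}
An object of the {\em mapping path category} $\cm=\cm(F)$ is a triple $\xi=(a,b,f)$, where $a\in\ca$, $b\in\cb$ and $f:Fa\to b$ is a homotopy equivalence. Given a second object $\xi'=(a',b',f')$ and $k\geq0$, let $N_k(\xi,\xi')$ be the simplicial set of triples
$$(u,v,\omega)\in\ca(a,a')_k\times\cb(b,b')_k\times\Pi\big(\cb(Fa,b')_k\big),\qquad \omega:f\cdot v\rightsquigarrow Fu\cdot f'.$$
Call a triple {\em null} if $u$ and $v$ are the base points and $\omega$ is a family of constant paths at the base point, of arbitrary lengths. Define $\cm(\xi,\xi')_k$ by collapsing the subcomplex of null triples of $N_k(\xi,\xi')$ to a base point. The symmetric group actions, structure maps, composition and units are given by
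\begin{align*}
\sigma(u,v,\omega)&=(\sigma u,\sigma v,\sigma\omega),\\
(u,v,\omega)s&=(us,vs,\omega s),\\
(u,v,\omega)\cdot(u',v',\omega')&=\big(u\cdot u',\ v\cdot v',\ (\omega\cdot v')*(Fu\cdot\omega')\big),\\
1_\xi&=(1_a,1_b,c(f)).
\end{align*}
\end{definition}

\begin{lemma}
These formulas make $\cm(F)$ a small spectral category, which depends functorially on $F$.
\end{lemma}
\begin{proof}
We first work with the $N_k$, using remark~\ref{whisker} throughout. The paths $\sigma\omega$ and $\omega s$ have the required end points, because $v\mapsto f\cdot v$ and $u\mapsto Fu\cdot f'$ are maps of symmetric spectra. So does the path in a composite, which runs
$$f\cdot v\cdot v'\ \rightsquigarrow\ Fu\cdot f'\cdot v'\ \rightsquigarrow\ Fu\cdot Fu'\cdot f''.$$

All the axioms hold in the first two coordinates, so consider the third. The identities which define a symmetric spectrum hold pointwise on $\omega$. Equivariance of composition and the identities \eqref{bilinear} hold separately on the two pieces $\omega\cdot v'$ and $Fu\cdot\omega'$. They hold on the concatenation, since permutations and structure maps commute with $*$. Both bracketings of a threefold composite give the path
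$$(\omega\cdot v'\cdot v'')*(Fu\cdot\omega'\cdot v'')*(Fu\cdot Fu'\cdot\omega'').$$
Composing with a unit concatenates $\omega$ with a path of length zero, which does not change it.

Finally, permutations and structure maps preserve null triples, $(u,v,\omega)s$ is null when $s$ is the base point, and a composite is null when either factor is null. So the operations descend to the smash products of the quotients, where they satisfy the same identities. A commutative square from $F$ to another such functor acts on objects and on triples coordinatewise, which gives the functoriality.
\end{proof}

The first two coordinates define spectral functors $\pi:\cm\to\ca$ and $\rho:\cm\to\cb$. There is also a spectral functor
$$\iota:\ca\longrightarrow\cm,\qquad a\mapsto(a,Fa,1_{Fa}),\qquad u\mapsto(u,Fu,c(Fu)).$$
All three are natural in $F$, and we have $\pi\iota=\mathrm{Id}$ and $\rho\iota=F$.

\begin{lemma}\label{key}
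The spectral functor $\iota$ belongs to $\cw$, and $\rho$ satisfies condition F2).
\end{lemma}
\begin{proof}
By lemma~\ref{heq}, the map $f\cdot-:\cb(b,b')_k\to\cb(Fa,b')_k$ is a weak equivalence of Kan complexes. So $N_k(\xi,\xi')\to\ca(a,a')_k$ is a weak equivalence by lemma~\ref{hpb}. The null triples form a subcomplex isomorphic to $\Sing[0,\infty)$, which is contractible, so $N_k(\xi,\xi')\to\cm(\xi,\xi')_k$ is a weak equivalence as well. Thus $\pi$ is a level equivalence on each morphism spectrum. Being surjective on objects, it belongs to $\cw$. Hence so does its section $\iota$.

Now let $\xi=(a,b,f)$ be an object of $\cm$ and $v:b\to b'$ a homotopy equivalence. Put $\xi'=(a,b',f\cdot v)$. The vertex $(1_a,v,c(f\cdot v))$ gives a map $\bS\to\cm(\xi,\xi')$, and hence a morphism $\xi\to\xi'$ of $[\cm]$ over $[v]$. The fully faithful functor $[\pi]$ sends this morphism to the identity of $a$, so it is invertible.
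\end{proof}

\begin{proposition}\label{factor}
Every spectral functor $F:\ca\to\cb$ factors functorially as a stable quasi-equivalence followed by a fibration.
\end{proposition}
\begin{proof}
Here $\cb$ is arbitrary. Form the mapping path category of $\eta F:\ca\to Q\cb$, and factor $\rho$ by corollary~\ref{local}. This writes $\eta F$ as
$$\ca\stackrel{\iota}{\longrightarrow}\cm(\eta F)\longrightarrow\cm'\longrightarrow Q\cb.$$
The middle map belongs to $\cw$ and induces an isomorphism on $[-]$. So by lemma~\ref{key}, the map $\ca\to\cm'$ belongs to $\cw$ and $\cm'\to Q\cb$ is a fibration. Pulling back along $\eta:\cb\to Q\cb$, we factor $F$ as
$$\ca\longrightarrow\cb\times_{Q\cb}\cm'\longrightarrow\cb.$$
By proposition~\ref{pullback}, the second map is a fibration and the projection to $\cm'$ belongs to $\cw$. By two out of three, the first map belongs to $\cw$. Each step is functorial.
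\end{proof}

\subsection*{Main theorem}
\begin{theorem}\label{main}
The stable quasi-equivalences (\ref{defW}), the cofibrations (\ref{defI}) and the fibrations (\ref{defF}) form a right proper Quillen model structure on $\SpCat$, with functorial factorizations.
\end{theorem}

\subsection*{Proof of theorem~\ref{main}}
The category is complete and cocomplete. The two out of three and retract axioms follow from lemma~\ref{closure}, since cofibrations are defined by a lifting property. By lemma~\ref{trivfib}, the trivial fibrations form the class $I\text{-}\mathrm{inj}$. So cofibrations have the L.L.P.\ with respect to them, and the small object argument factors every map functorially as a cofibration followed by a trivial fibration. Right properness is proposition~\ref{pullback}(2). Two axioms remain.

\smallskip
\noindent{\em Factorization.} By proposition~\ref{factor}, write a given spectral functor as $P\circ W$, with $W\in\cw$ and $P$ a fibration. Write $W=T\circ C$, with $C$ a cofibration and $T$ a trivial fibration. Then $C$ belongs to $\cw$ by two out of three, and $P\circ T$ is a fibration.

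\smallskip
\noindent{\em Lifting.} Consider a commutative square as on the left, with $C$ a cofibration in $\cw$ and $P$ a fibration:
$$
\xymatrix{
\ca\ar[r]\ar[d]_C&\cc\ar[d]^P&&\ca\ar[r]^W\ar[d]_C&\ce\ar[d]^T\\
\cb\ar[r]&\cd&&\cb\ar@{=}[r]\ar@{-->}[ur]&\cb\,.
}
$$
By proposition~\ref{factor}, factor $\ca\to\cb\times_\cd\cc$ as a map $W:\ca\to\ce$ in $\cw$ followed by a fibration. The composite $T:\ce\to\cb\times_\cd\cc\to\cb$ is a fibration by proposition~\ref{pullback}(1). It belongs to $\cw$ because $T\circ W=C$. Hence $T\in I\text{-}\mathrm{inj}$, and the square on the right has a diagonal. The composite $\cb\to\ce\to\cb\times_\cd\cc\to\cc$ is a diagonal for the square on the left. \qed

\subsection*{Properties}
The following complements are not needed for the theorem.

\begin{corollary}
The fibrant spectral categories are those whose morphism spectra are $\Omega$-spectra, and $\eta:\ca\to Q\ca$ is a fibrant replacement.
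\end{corollary}
\begin{proof}
Condition F2) always holds for the map to the terminal object.
\end{proof}

\begin{proposition}
The model structure of theorem~\ref{main} is cofibrantly generated.
\end{proposition}
\begin{proof}
Let $(\ch,h)$ run through the isomorphism classes of spectral categories $\ch$ with countably many objects and simplices, equipped with an object $h$. Factor $h:\underline{\bS}\to\ch$ as a trivial cofibration $j:\underline{\bS}\to\ch'$ followed by a fibration. These maps $j$, together with $U(J)$, form a set of trivial cofibrations. Let $P:\cc\to\cd$ have the R.L.P.\ with respect to this set. It satisfies F1), and we must check F2).

The set $J$ can be chosen with finitely presentable domains \cite[\S3.4]{HSS}. The small object argument then gives a fibrant replacement functor on $\Sp$ which preserves filtered colimits, so by P2) the functor $[\bS,-]$ preserves them too. Hence any isomorphism $\varphi:Px\to y$ of $[\cd]$ comes from an isomorphism of $[\ch]$, for some countable spectral subcategory $\ch\subseteq\cd$. Take $h=Px$, and lift this isomorphism to an isomorphism $\varphi'$ of $[\ch']$ with source $j(\ast)$. The map $\ch'\to\cd$ has a lift $\ch'\to\cc$ sending $j(\ast)$ to $x$. The image of $\varphi'$ is the required lift of $\varphi$.
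\end{proof}

\begin{remark}
The proof of theorem~\ref{main} applies verbatim to the projective level model structure on $\Sp$, with `level equivalence' in place of `stable equivalence' and `levelwise Kan' in place of `$\Omega$-spectrum'. The monoid axiom holds there because smashing $F_m\Lambda[k,n]_+\to F_m\Delta[n]_+$ with any symmetric spectrum gives an injective weak equivalence at each level. In this case $[\ca]=\pi_0(\ca_0)$, and we recover the levelwise model structure of \cite[4.8]{Tab} as well.
\end{remark}

\end{document}
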